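\documentclass[11pt,authoryear,preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title{Explicit Action-Angle Variables of the Euler-Poinsot Problem and the Convergence of Their Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The action-angle variables of the free rigid body determine the modulus of its elliptic functions only implicitly. The usual remedies either give up the angular character of the coordinates or rely on series of unknown range. We solve the implicit equation by one real quadrature, which makes the transformation explicit in both directions. We also find the exact domain of convergence of the power series of the complete transformation, attitude included, about each principal axis. About the stable axes the series converge all the way to the separatrix, with an error bound that is uniform in the moments of inertia. Together with those about the unstable axis, they cover the whole sphere of the angular momentum except for four points.
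\end{abstract}

\maketitle

\section{Introduction}

The torque-free rotation of a triaxial body reduces to a Hamiltonian flow on the sphere of the angular momentum \citep{Deprit1967}. Two of its six equilibria are unstable. The four separatrix arcs that join them divide the sphere into four regions, each surrounding a stable rotation.

Perturbation theories are commonly built on the action-angle variables of these regions \citep{Sadov1970,Kinoshita1972}. To return from them to Andoyer variables one has to solve a transcendental equation for the elliptic modulus. \citet{LaraFerrer2011} avoided this equation by choosing other canonical variables, at the price of a coordinate whose period depends on the momenta. Later, \citet{Lara2014,Lara2018} kept the action-angle variables and obtained the transformation as a Lie series about the axis of maximum inertia.

Such series are Birkhoff normalizations, and their convergence close enough to the equilibrium is classical \citep{SiegelMoser1971}. \citet{FGG2013} constructed them from Jacobi's solution near both stable and unstable rotations. \citet{PapadopoulosDullin2013} computed the normal form and the semi-global symplectic invariant of the unstable rotation and discussed their convergence. \citet{FrancoiseTarama2015} found the monodromy of the derivative of the action with respect to the energy, and \citet{BiascoChierchia2023} estimated the analyticity radii of action-angle maps near separatrices for a general class of systems. To our knowledge, the exact range of convergence of the rigid-body series has not been determined. It cannot be read off the real motion: in the Kepler problem, the expansions in the eccentricity fail at the Laplace limit $0.6627\ldots$, long before the orbit becomes parabolic \citep{Wintner1941}.

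We show that the energy is a holomorphic function of the action in a half-plane, or a strip, bounded by the nearest critical action. This leads to an explicit formula for the modulus, Eq.~(\ref{mexplicit}), by the method that \citet{SiewertBurniston1972} applied to Kepler's equation. Thus, no choice needs to be made between explicit variables and true angles. Next, we locate the complex singularities of the remaining transformation equations and obtain the exact domain of convergence of their series, Eq.~(\ref{reinhardt}). It shows that the rigid body has no Laplace limit. It also provides explicit canonical variables on the separatrix, where neither Sadov's variables nor those of Lara and Ferrer are defined.

\section{Complete Reduction About a Principal Axis}

In Andoyer variables $(\lambda,\mu,\nu,\Lambda,M,N)$ the Hamiltonian is
\begin{equation}\label{andoyer}
\mathcal{H}=\left(\frac{\sin^2\nu}{A}+\frac{\cos^2\nu}{B}\right)\frac{M^2-N^2}{2}+\frac{N^2}{2C}.
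\end{equation}
The pair $(\lambda,\Lambda)$ is left unchanged throughout. We take the moments of inertia $A$, $B$, $C$ to be distinct but do not order them, so the third body axis may point to any of the six equilibria. The other two axes are named so that
\begin{equation}
\kappa=\frac{1/B-1/C}{1/A-1/C}
\end{equation}
satisfies $|\kappa|\le1$. Then $0<\kappa<1$ for a stable axis and $-1\le\kappa<0$ for the unstable one. In the latter case $\sqrt\kappa$ means $i\sqrt{|\kappa|}$. All other roots are principal.

Instead of $\mu$, $\nu$, $N$ we use
\[
\chi=\mu+\nu,\quad Z=N/M,\quad \sqrt\kappa\,X=\sqrt{1-Z^2}\,\sin\nu,\quad Y=\sqrt{1-Z^2}\,\cos\nu,
\]
so that $(\sqrt\kappa X,Y,Z)$ is the direction of the angular momentum in the body. Direct substitution gives
\begin{gather}
\mathcal{H}=\frac{M^2}{2}\left[\frac1C+\left(\frac1B-\frac1C\right)x\right],\qquad x=X^2+Y^2,\label{Hx}\\
M\,\dd\mu+N\,\dd\nu=M\left[\dd\chi+\sqrt\kappa\,\frac{X\,\dd Y-Y\,\dd X}{1+Z}\right].\label{form}
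\end{gather}
The attitude relative to the invariable frame is a rotation through $\chi$ about the angular momentum, composed with the shortest rotation between that vector and the third axis. The entries of the latter are polynomials in $X$, $Y$, $Z$ and $1/(1+Z)$. Hence these variables are singular only at $Z=-1$.

\subsection{The Action Integral}

Put $X=\sqrt x\cos\psi$ and $Y=\sqrt x\sin\psi$. Then $X\,\dd Y-Y\,\dd X=x\,\dd\psi$, $\tan\nu=\sqrt\kappa\cot\psi$, and
\begin{equation}\label{Zw}
Z=\sqrt{1-xw},\qquad w=\kappa\cos^2\psi+\sin^2\psi.
\end{equation}
With $\langle\cdot\rangle$ denoting the mean over real $\psi$, Eq.~(\ref{form}) suggests the scaled action
\begin{equation}\label{action}
j=J(x)=\left\langle\frac{2x}{1+\sqrt{1-xw}}\right\rangle
=\left\langle\frac2w\left(1-\sqrt{1-xw}\right)\right\rangle .
\end{equation}
Its derivative is
\begin{equation}\label{period}
J'(x)=\left\langle\frac1{\sqrt{1-xw}}\right\rangle=\frac{2K(m)}{\pi\sqrt{1-\kappa x}}\equiv\frac1\omega,\qquad m=\frac{(1-\kappa)\,x}{1-\kappa x},
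\end{equation}
where $K(m)$ is the complete elliptic integral of the first kind.

\subsection{The Canonical Transformation}

We define $G=M$, $I=\frac12\sqrt\kappa\,G\,j$, and
\begin{align}
\theta&=\omega\int_0^\psi\frac{\dd\psi}{\sqrt{1-xw}}=\frac{\pi}{2K}\int_0^\psi\frac{\dd\psi}{\sqrt{1-m\sin^2\psi}},\label{theta}\\
\varphi&=\chi-W,\qquad W=\sqrt\kappa\left[\frac{j\,\theta}{2}-\int_0^\psi\frac{x\,\dd\psi}{1+\sqrt{1-xw}}\right].\label{W}
\end{align}
When $\psi$ advances by $\pi$ so does $\theta$, while $W$ returns to its value. The derivative of the last integral with respect to $x$ is $\theta/(2\omega)$, which cancels the term $\frac12\theta\,\dd j$ in the differential of the bracket. Therefore $\dd W=\sqrt\kappa\,[\frac12j\,\dd\theta-x\,\dd\psi/(1+Z)]$, and Eq.~(\ref{form}) becomes
\begin{equation}\label{canonical}
M\,\dd\mu+N\,\dd\nu=G\,\dd\varphi+I\,\dd\theta .
\end{equation}
The transformation is thus canonical, and the new Hamiltonian is Eq.~(\ref{Hx}) with $x=x(j)$, the inverse of Eq.~(\ref{action}).

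For $\kappa>0$ these are Sadov's variables. In the notation of \citet{LaraFerrer2011}, $\kappa=1/(1+f)$, $L'=G-I$, $\ell'=-\theta$, and $g'=\varphi+\theta-\pi/2$. The direct transformation is explicit. So is the inverse one once $x(j)$ is known, because $\psi=\operatorname{am}(2K\theta/\pi\,|\,m)$. For $\kappa<0$ the equations are read in the complex domain, and real variables are recovered in Section~\ref{s:nonsingular}.

\section{Explicit Inversion of the Action}

\subsection{The Domain of the Inverse}

Let $x_-=-\infty$ if $\kappa>0$ and $x_-=1/\kappa$ if $\kappa<0$. Let $\Omega$ be the complex plane cut along the real half-lines $x\ge1$ and $x\le x_-$. Since $\kappa\le w\le1$, the function $J$ is holomorphic in $\Omega$ and extends continuously to each bank of the cuts.

By Eq.~(\ref{period}), $\re J'>0$ in $\Omega$. A difference quotient of $J$ is the mean of $J'$ over a segment. Hence $J$ is one-to-one in each of the half-planes $\pm\im x>0$, and it increases on $(x_-,1)$. Besides, the last expression averaged in Eq.~(\ref{action}) has an imaginary part of the same sign as $\im x$, whatever the sign of $w$. It follows that $J$ is one-to-one in all of $\Omega$.

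For the behavior at infinity, note that $r=\sqrt{1-xw}$ satisfies $|1+r|^2\ge|1-r^2|=|xw|$. So $|2x/(1+r)|\le2|x/w|^{1/2}$, and $|w|^{-1/2}$ is integrable because the zeros of $w$, if any, are simple. By dominated convergence, as $x\to\infty$ in the closed upper half-plane,
\begin{equation}\label{infinity}
J(x)/\sqrt x\longrightarrow2\left\langle|w|^{-1/2}\left(\mathbf 1_{w<0}+i\,\mathbf 1_{w>0}\right)\right\rangle\ne0 .
\end{equation}
The lower half-plane follows by conjugation.

Because $\re J$ increases along horizontal lines, $\re J\ge j_*=J(1)$ on the right cut and $\re J\le j_-=J(x_-)$ on the left one. These values are elementary:
\begin{equation}\label{jstar}
j_*=\frac4\pi\int_0^{\pi/2}\frac{\dd\psi}{1+\sqrt{1-\kappa}\,\cos\psi}=\frac4\pi\,\frac{\arcsin\sqrt\kappa}{\sqrt\kappa}<2 .
\end{equation}
Also, $j_-=-\infty$ for $\kappa>0$, whereas for $\kappa<0$
\[
j_*=\frac4\pi\,\frac{\arsinh|\kappa|^{1/2}}{|\kappa|^{1/2}},\qquad
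j_-=-\frac4\pi\,\frac{\arsinh|\kappa|^{-1/2}}{|\kappa|^{1/2}}\le-j_* .
\]

Consider the half-plane or strip
\begin{equation}
\mathcal S=\{\,j:\ j_-<\re j<j_*\}.
\end{equation}
The set $J(\Omega)\cap\mathcal S$ is open and contains $0$. It is also closed in $\mathcal S$. Indeed, if $J(x_n)$ tends to a point of $\mathcal S$, the $x_n$ are bounded by Eq.~(\ref{infinity}), and they cannot accumulate on the cuts. Consequently, \emph{$x(j)$ is holomorphic and one-to-one in $\mathcal S$, with values in $\Omega$.}

\subsection{Solution by Quadrature}

Fix a real $j\ne0$ in $\mathcal S$, let $x=x(j)$, and form
\[
\Phi(t)=\frac xj\,\frac{J(t)-j}{t-x},\qquad\text{so that}\quad\Phi(0)=1,\quad\Phi'(0)=\frac1x-\frac1j .
\]
The domain $\Omega$ is star-shaped about $x$, and $x/j>0$, so $\re\Phi>0$ in $\Omega$. Furthermore, $\Phi$ does not vanish on the cuts, takes conjugate values on opposite banks, and has $\log\Phi=O(\log|t|)$ at infinity by Eq.~(\ref{infinity}). Cauchy's formula for the derivative of $\log\Phi$ at the origin then gives
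\[
\Phi'(0)=\frac1\pi\int_{\text{cuts}}\arg\Phi(t+i0)\,\frac{\dd t}{t^2}.
\]
We set $t=1/s$ and $J(t+i0)=U(s)+iV(s)$, that is,
\begin{equation}\label{UV}
U=\left\langle\frac2w\left(1-\sqrt{(1-w/s)_+}\right)\right\rangle,\qquad
V=\left\langle\frac2{|w|}\sqrt{(w/s-1)_+}\right\rangle,
\end{equation}
where $y_+=\max(y,0)$. On both cuts $U-j$ has the sign of $t-x$, so $\arg\Phi=\arctan[V/(U-j)]$. Therefore, \emph{about any principal axis and for every real $j\ne0$ in $\mathcal S$,}
\begin{equation}\label{xexplicit}
\frac1{x}=\frac1j+\frac1\pi\int_{\min(\kappa,0)}^1\arctan\frac{V(s)}{U(s)-j}\,\dd s .
\end{equation}
The interval is finite, the integrand is bounded, and $U$ and $V$ depend only on the body and on $s$. In the axisymmetric limit $\kappa=1$ one has $U=2$ and $V=2\sqrt{1/s-1}$, and Eq.~(\ref{xexplicit}) returns the known value $x=j-j^2/4$.

For a stable axis we write $\beta=L'/G=1-\frac12\sqrt\kappa\,j$ and $s=(1+f\sigma)/(1+f)$. Since $1/m=(1/x-\kappa)/(1-\kappa)$, \emph{the solution of Sadov's equation for the modulus is}
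\begin{equation}\label{mexplicit}
\frac1m=\frac1f\left[\frac{\sqrt{1+f}}{2(1-\beta)}-1\right]+\frac1\pi\int_{-1/f}^1\arctan\frac{b_2(\sigma)}{\beta-b_1(\sigma)}\,\dd\sigma,
\end{equation}
\emph{in the whole range $(2/\pi)\arctan\sqrt f<\beta<1$.} Here $b_1=1-\frac12\sqrt\kappa\,U$ and $b_2=\frac12\sqrt\kappa\,V$. From Eq.~(\ref{UV}) and $\sqrt\kappa\,\langle1/w\rangle=1$,
\[
b_{1,2}=c\,f\int_0^{\pi/2}\frac{\sqrt{[\pm(\sigma-\sin^2\psi)]_+}}{1+f\sin^2\psi}\,\dd\psi,\qquad c=\frac2\pi\sqrt{\frac{1+f}{f\,(1+f\sigma)}} .
\]
These are complete elliptic integrals. For $0<\sigma<1$, the substitutions $\sin\psi=\sqrt\sigma\sin t$ and $\cos\psi=\sqrt{1-\sigma}\sin t$ give
\begin{align*}
b_1&=c\left[(1+f\sigma)\,\Pi(-f\sigma,\sigma)-K(\sigma)\right],\\
b_2&=c\left[K(1-\sigma)-\frac{1+f\sigma}{1+f}\,\Pi\!\left(\frac{f(1-\sigma)}{1+f},1-\sigma\right)\right],
\end{align*}
where $\Pi(n,m)=\int_0^{\pi/2}(1-n\sin^2t)^{-1}(1-m\sin^2t)^{-1/2}\dd t$. For $\sigma<0$,
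\[
b_1=0,\qquad b_2=\frac{c}{\sqrt{-\sigma}}\left[K(1/\sigma)-(1+f\sigma)\,\Pi(-f,1/\sigma)\right].
\]

\section{Transformation to Nonsingular Variables}\label{s:nonsingular}

We recall some standard facts on elliptic functions \citep[Chs.~19, 20 and 22]{NIST2010}. The nome $q=e^{i\pi\tau}$, with $\tau=iK'/K$ and $K'=K(1-m)$, is holomorphic in $m$ off $[1,\infty)$. There $|q|<1$, and $q=m/16+O(m^2)$ vanishes only at $m=0$. We put
\[
h=-\tfrac12\log|q|=\tfrac\pi2\re(K'/K).
\]
As a function of $\theta$, $Z=\sqrt{1-\kappa x}\,\operatorname{dn}(2K\theta/\pi\,|\,m)$ is even and elliptic of order two. Its periods are $\pi$ and $2\pi\tau$, it changes sign when $\pi\tau$ is added to $\theta$, and it has poles where $q\,e^{\pm2i\theta}=1$. In the strip $|\im\theta|<h$,
\begin{equation}\label{fourier}
\psi=\theta+2\sum_{n\ge1}\frac{q^n\sin2n\theta}{n\,(1+q^{2n})},\qquad
Z=\omega\Bigl[1+4\sum_{n\ge1}\frac{q^n\cos2n\theta}{1+q^{2n}}\Bigr].
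\end{equation}

By Eq.~(\ref{period}), $m$ stays off $[1,\infty)$ when $x\in\Omega$. Hence $Q(j)=q/j$ is holomorphic and free of zeros in $\mathcal S$, with $Q(0)=(1-\kappa)/16$. Since $\mathcal S$ contains the disk $|j|<j_*$, Schwarz's lemma gives
\begin{equation}\label{schwarz}
|Q(j)|\le1/j_*\qquad\text{for }|j|<j_* .
\end{equation}

\subsection{The Singularities of the Attitude}

The attitude is singular where $Z=-1$, and we need to show that these points never enter the strip of Eq.~(\ref{fourier}). Let $\psi_0=\arctan(i\sqrt\kappa)$, which is a zero of $w$. Let $\theta_0$ be the value of Eq.~(\ref{theta}) at $\psi_0$, taken along the straight path. On this path $w$ goes from $\kappa$ to $0$ through real values. So $\theta_0$ is holomorphic in $\Omega$, and $Z(\theta_0)=1$. We claim that
\begin{equation}\label{key}
|\im\theta_0|\le h .
\end{equation}
By continuity, it is enough to prove this for non-real $m$.

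\paragraph{Stable axis} Here $\psi_0$ lies on the ray $\psi=it$, $t>0$, along which
\[
\frac{\dd\theta}{\dd t}=\frac{i\pi}{2K}\,(1+m\sinh^2t)^{-1/2}.
\]
For real $\sigma$, the numbers $1-m\sigma$ lie on a line that passes through $1$ and misses the origin. Thus all the numbers $(1-m\sigma)^{-1/2}$ lie in one open sector of angle $\pi/2$, and so does $K$, which is an integral of them. It follows that $\im\theta$ increases with $t$. The substitution $\sinh t=\tan u$ shows that $\theta\to i\pi K'/(2K)$ as $t\to\infty$. Hence $0<\im\theta_0<h$.

\paragraph{Unstable axis} Now $\psi_0$ is real. By parity and conjugation we may assume that $0<\psi_0<\pi/2$ and $\im m<0$. With $\sigma=\sin^2\psi$,
\[
\dd\theta=\frac{\pi}{4K}\,\frac{\dd\sigma}{\sqrt\sigma\,\sqrt{1-\sigma}\,\sqrt{1-m\sigma}}
\]
is holomorphic inside the triangle with vertices $0$, $1$, $1/m$. The angles of the triangle at $0$ and $1/m$ are $\alpha=\arg(1/m)$ and $\alpha'=\arg(1-m)$, so $\alpha+\alpha'<\pi$. In the triangle,
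\[
0\le\arg\sigma\le\alpha,\quad \alpha+\alpha'-\pi\le\arg(1-\sigma)\le0,\quad 0\le\arg(1-m\sigma)\le\alpha' .
\]
The integral defining $K$ shows that $\delta=-2\arg K$ lies in $(0,\alpha')$.

Along the side $[0,1]$, the quantity $2\arg\dd\theta=\delta-\arg(1-m\sigma)$ decreases from $\delta$ to $\delta-\alpha'$. So $\im\theta$ first rises and then falls. It vanishes at both ends, where $\theta=0$ and $\theta=\pi/2$. Therefore $\im\theta_0>0$.

Along the segment from $\sigma_0=\sin^2\psi_0$ to $1/m$, the angle $\gamma=\arg(1-m\sigma)$ is constant and $\arg\dd\sigma=\alpha+\gamma$. Hence
\[
2\arg\dd\theta=\delta+2\alpha+\gamma-\arg\sigma-\arg(1-\sigma)\in(\alpha,\pi+\alpha+\alpha')\subset(0,2\pi),
\]
and $\im\theta$ increases. We compute its final value along the side from $1$ to $1/m$. There, the substitution $m\sigma=1-(1-m)\sin^2u$ yields $\theta(1/m)=\pi/2\pm i\pi K'/(2K)$. The imaginary part is $\pm h$, and it must be positive. Thus $0<\im\theta_0<h$, and Eq.~(\ref{key}) is proved.

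\medskip
From Eqs.~(\ref{Zw}) and (\ref{theta}), $\omega\,\partial Z/\partial\theta=-(1-\kappa)\,x\sin\psi\cos\psi$, which equals $-i\sqrt\kappa\,x$ at $\theta_0$. So, for $x\ne0$, the zeros of $1+Z$ are simple and are the points $\pi\tau\pm\theta_0$, modulo periods. Since $\im(\pi\tau)=2h$, Eq.~(\ref{key}) shows that \emph{$1+Z$ has no zeros in the strip $|\im\theta|<h$.}

This also gives Jacobi's form of the precession \citep{Jacobi1850}. The derivative $\partial W/\partial\theta$ differs by a constant from $\sqrt\kappa\,x/[\omega(1+Z)]$. It is therefore elliptic, with residues $\mp i$ at $\pi\tau\pm\theta_0$. For small $x$ its mean over real $\theta$ is zero, by the periodicity of $W$. These properties determine it, and $W(0)=0$, so
\begin{equation}\label{Wtheta}
W=i\log\frac{\vartheta_4(\theta+\theta_0,q^2)}{\vartheta_4(\theta-\theta_0,q^2)}
=4i\sum_{n\ge1}\frac{q^{2n}\sin2n\theta_0\,\sin2n\theta}{n\,(1-q^{4n})}.
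\end{equation}

\subsection{The Transformation Equations}

Introduce $\xi=\sqrt j\,e^{i\theta}$ and $\eta=\sqrt j\,e^{-i\theta}$, and write $\Psi=i(\psi-\theta)$. Equations (\ref{fourier}) and (\ref{Wtheta}) become
\begin{align}
X+iY&=\xi\,\sqrt{x/j}\;e^{\Psi},\qquad X-iY=\eta\,\sqrt{x/j}\;e^{-\Psi},\label{T1}\\
\Psi&=\sum_{n\ge1}\frac{Q^n\,(\xi^{2n}-\eta^{2n})}{n\,(1+q^{2n})},\label{T2}\\
Z&=\omega\Bigl[1+2\sum_{n\ge1}\frac{Q^n\,(\xi^{2n}+\eta^{2n})}{1+q^{2n}}\Bigr],\label{T3}\\
\chi-\varphi=W&=\sum_{n\ge1}\frac{2q^n\sin2n\theta_0}{n\,(1-q^{4n})}\,Q^n\,(\xi^{2n}-\eta^{2n}),\label{T4}
\end{align}
where $x$, $\omega$, $q$, $Q$ and $\theta_0$ are functions of $j=\xi\eta$. Expansions of this kind were used near the equilibria by \citet{FGG2013}. We can now give their global range.

Equation (\ref{key}) implies
\begin{equation}\label{sinbound}
|2q^n\sin2n\theta_0|\le1+|q|^{2n},
\end{equation}
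and $\re(j/x)>0$ because $j/x$ is a mean of $J'$. Hence all the right-hand sides are holomorphic in
\begin{equation}
\mathcal D=\{(\xi,\eta):\ \xi\eta\in\mathcal S,\ |Q\,\xi^2|<1,\ |Q\,\eta^2|<1\}.
\end{equation}
For each $j\ne0$ in $\mathcal S$, the last two conditions describe the strip $|\im\theta|<h$. In particular, $\mathcal D$ is connected. On $\eta=0$ the series are summed to
\begin{equation}\label{axis}
X+iY=\frac{\xi}{1-Q(0)\,\xi^2},\quad X-iY=0,\quad Z=\frac{1+Q(0)\,\xi^2}{1-Q(0)\,\xi^2},\quad W=0,
\end{equation}
and symmetrically on $\xi=0$. So $1+Z\ne0$ in all of $\mathcal D$. By analytic continuation, Eq.~(\ref{canonical}) holds there in the form
\begin{equation}
M\,\dd\mu+N\,\dd\nu=G\,\dd\varphi+\frac{\sqrt\kappa\,G}{4i}\,(\eta\,\dd\xi-\xi\,\dd\eta),
\end{equation}
with the left side understood as in Eq.~(\ref{form}).

The transformation is also one-to-one. The values $X$ and $Y$ determine $x$, and hence $j$. If $j\ne0$, the functions sn, cn, dn determine $\theta$ modulo $2\pi$ and $2\pi\tau$, and the second period does not fit in the strip. If $j=0$, Eq.~(\ref{axis}) gives $\xi=2(X+iY)/(1+Z)$ and, likewise, $\eta=2(X-iY)/(1+Z)$. In summary, \emph{Eqs.~(\ref{T1})--(\ref{T4}) define a one-to-one holomorphic canonical transformation for $(\xi,\eta)\in\mathcal D$, which reduces the problem completely and in which the attitude matrix is holomorphic.}

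Real motions correspond to $\eta=\bar\xi$ if $\kappa>0$. If $\kappa<0$, they correspond to $\xi=iu$ and $\eta=-iv$ with $u$, $v$ real. In both cases inspection shows that $\sqrt\kappa X$, $Y$, $Z$ and $W$ are real. In the second case, $u$ and $v$ multiplied by $(\frac12\sqrt{|\kappa|}\,G)^{1/2}$ form a real canonical pair, whose product is the hyperbolic action $I_h=\frac12\sqrt{|\kappa|}\,G\,j$.

\section{Convergence of the Series Solution}

The Taylor series of Eqs.~(\ref{T1})--(\ref{T4}) in $\xi$ and $\eta$ are those of perturbation theory. Indeed, Eq.~(\ref{form}) shows that $\psi$ and $\sqrt\kappa\,Mx/(1+Z)$ are conjugate. They are action-angle variables of the linearized motion, from which the Lie series start. Two normalizing transformations tangent to the identity differ only by a shift of the angles that depends on the actions. The usual choice of generators that are odd in $\theta$ makes $\Psi$ and $W$ odd, as they are here, and this fixes the shift.

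\subsection{The Normal Form}

Expanding Eq.~(\ref{action}) and reverting the series gives the known normal form
\begin{equation}\label{bnf}
x=\sum_{k\ge1}c_kj^k=j-\frac{1+\kappa}{8}\,j^2-\frac{(1-\kappa)^2}{64}\,j^3-\frac{5(1+\kappa)(1-\kappa)^2}{1024}\,j^4-\cdots
\end{equation}
It converges for $|j|<j_*$, since this disk lies in $\mathcal S$. As $x\to1^-$, Eq.~(\ref{period}) shows that $J'$ is asymptotic to a positive multiple of $|\log(1-x)|$. Consequently, both $x'(j)=\omega$ and $\log q=-\pi K'/K$ tend to zero like $1/|\log(j_*-j)|$. Neither can be holomorphic at $j_*$. Thus, \emph{the series of $x$ and of $\log Q$ have radius of convergence exactly $j_*$.} In terms of the actions, the radius is
\begin{equation}\label{radius}
\frac IG=\frac2\pi\arcsin\sqrt\kappa\quad(\kappa>0),\qquad
\frac{I_h}G=\frac2\pi\arsinh\sqrt{|\kappa|}\quad(\kappa<0).
\end{equation}
The first value is the action of the separatrix.

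Equation (\ref{bnf}) converges absolutely even for $|j|=j_*$. In the disk, $x$ is bounded by Eq.~(\ref{infinity}). The numbers averaged in Eq.~(\ref{period}) lie in a sector of angle $\pi/2$, so $|\omega|\le\sqrt{2(1+|x|)}$ is bounded too. By Hardy's inequality, a function $\sum a_nz^n$ that is bounded in the unit disk has $\sum|a_n|/(n+1)<\infty$ \citep{Duren1970}. Applied to $x'(j_*z)$, this gives $\sum|c_k|\,j_*^k<\infty$.

The second value in Eq.~(\ref{radius}) is also the radius of convergence of the semi-global invariant of \citet{PapadopoulosDullin2013}. This invariant is the regular part of the area enclosed by a real orbit, as a function of $I_h$. The derivative of the area is, up to sign, the period of the flow generated by $I_h$. This flow moves $\theta$ at unit speed in the imaginary direction. For real $j\ne0$ the nome is real, and the orbit closes when $\theta$ has changed by $4ih$. The period is then $4h=-2\log|j|-2\log Q(j)$. So the derivative of the invariant is an affine function of $\log Q$, and has the same radius.

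\subsection{The Complete Transformation}

Let $\widehat Q(r)$ be the maximum of $|Q|$ on $|j|=r$, a continuous nondecreasing function, and let
\begin{equation}\label{reinhardt}
\mathcal R=\{(\xi,\eta):\ |\xi\eta|<j_*,\ \ \widehat Q(|\xi\eta|)\,\max(|\xi|,|\eta|)^2<1\}.
\end{equation}
Every point of $\mathcal R$ lies in an open bidisk centered at the origin and contained in $\mathcal D$. Hence the Taylor series of $X$, $Y$, $Z$, $W$ and of the attitude matrix converge absolutely in $\mathcal R$.

Conversely, suppose that the series of $X$, $Y$ and $Z$ converge in some open bidisk centered at the origin. Then so does that of $x=X^2+Y^2$, which forces $|\xi\eta|<j_*$ in the bidisk. Assume that the bidisk is not contained in $\mathcal R$. Scaling a point toward the origin, we find in the bidisk moduli $r_1\ge r_2$, say those of $\xi$ and $\eta$, with $\widehat Q(r_1r_2)\,r_1^2=1$. Choose $j$ with $|j|=r_1r_2$ and $|Q(j)|=\widehat Q(r_1r_2)$, and take $\xi=Q(j)^{-1/2}$ and $\eta=j/\xi$. This point has moduli $r_1$, $r_2$, and $|Q\eta^2|=|q|^2<1$. The points $(t\xi,\eta/t)$ therefore belong to $\mathcal R$ for $t$ slightly below $1$. As $t\to1$ they approach a pole of Eq.~(\ref{T3}) that lies inside the bidisk, which is a contradiction.

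Thus, \emph{$\mathcal R$ is the exact domain of convergence of the transformation. By Eq.~(\ref{schwarz}) it contains the bidisk $|\xi|,|\eta|<\sqrt{j_*}$, and it contains no larger bidisk of equal radii.}

For a stable axis, real motions have $|\xi|=|\eta|=\sqrt j$. Those with $j<j_*$ fill the region $x<1$, $Z>0$, which is the whole region bounded by the separatrix. So there is no Laplace limit, either in the short-axis or in the long-axis mode.

For the unstable axis, the separatrix is $j=0$. With $\xi=iu$ and $\eta=0$, the domain $\mathcal R$ reduces to $Q(0)\,u^2<1$. By Eq.~(\ref{axis}), the point moves along the separatrix from $Z=1$ to $Z=0$ as $|u|$ runs over this range. The same happens on $\xi=0$. Each of the four arcs is thus covered from the equilibrium up to its midpoint, where the series $Z=1+2\sum_{n\ge1}(-Q(0)u^2)^n$ diverges. The other halves are covered from the opposite equilibrium. Therefore, \emph{the domains of convergence about the six permanent rotations cover the sphere of the angular momentum, except for the midpoints of the four separatrix arcs.}

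\subsection{The Truncation Error}

Let $0<r<1$ and $|\xi|^2,|\eta|^2\le r\,j_*$. By Eq.~(\ref{schwarz}), $|q|$, $|Q\xi^2|$ and $|Q\eta^2|$ are all at most $r$. We use Eq.~(\ref{sinbound}) and the inequality $1-r^{2n}\ge n\,r^{n-1}(1-r^2)$, which follows from that of the arithmetic and geometric means. They give
\[
|\Psi|,\ |W|\le2\sum_{n\ge1}\frac{r^n}{n\,(1-r^{2n})}\le\frac{\pi^2}3\,\frac r{1-r^2}.
\]
Both functions are even in $(\xi,\eta)$. Now take a point with $\rho=\max(|\xi|,|\eta|)^2/j_*<1$. Cauchy's estimate on the complex line through it bounds the homogeneous terms of degree $2k$ by $\frac13\pi^2r^{1-k}\rho^k/(1-r^2)$. We choose $r^2=(k-1)/(k+1)$, or let $r\to0$ if $k=1$. Then $r^{1-k}<e$, and the bound is at most $\frac16\pi^2e\,(k+1)\rho^k<\frac92(k+1)\rho^k$.

The Hamiltonian obeys the same bound. A one-to-one holomorphic function $z+\sum a_kz^k$ in the unit disk has $|a_k|\le k$ \citep{deBranges1985}. Applied to $x(j_*z)/j_*$, this gives $|c_kj^k|\le k\,j_*\rho^k\le2k\rho^k$.

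Summing over $k>n$, \emph{the error of truncating $x$, $\psi-\theta$ or $\chi-\varphi$ after degree $2n$ in $(\xi,\eta)$ is at most}
\begin{equation}\label{error}
\frac92\,(n+2)\,\frac{\rho^{\,n+1}}{(1-\rho)^2},
\end{equation}
\emph{for every triaxial body and every principal axis.} For real motion about a stable axis, $\rho$ is the ratio of the action to that of the separatrix. For the Hamiltonian, the geometric rate $\rho$ cannot be lowered, because of Eq.~(\ref{radius}).

\section{Conclusions}

The implicit relation in the action-angle variables of the Euler-Poinsot problem can be removed without changing the variables. The modulus is given by a single quadrature of complete elliptic integrals. This is a definite integral rather than a finite combination of tabulated functions, but it involves no iteration, no reversion of series, and no restriction on the energy or the triaxiality.

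The series solution is equally free of restrictions. Three facts account for this: the energy is holomorphic in the action up to the critical value, the nome is less than one in modulus, and the singularities of the attitude never come closer to the real angles than those of the angular momentum. As a result, the Lie series about the stable axes converge up to the separatrix with a uniform error bound, and those about the unstable axis converge on the separatrix itself, except at four points.

\end{document}
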